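\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, hyperref, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\area}{\operatorname{area}}

\title{The measure bound for short saddle connections\\ via horocycle nondivergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dozier proved that, in an affine invariant manifold of translation surfaces, the surfaces with $k$ independent saddle connections of lengths at most $\epsilon_1,\ldots,\epsilon_k$ have measure $O(\epsilon_1^2\cdots\epsilon_k^2)$. We give a short proof of this theorem that uses neither a compactification of the stratum nor Filip's algebraicity theorem. Its ingredients are the nondivergence theorem of Minsky-Weiss, a decomposition of the surface into rectangles, and a linear change of variables.
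\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A non-zero holomorphic $1$-form $\omega$ on a compact Riemann surface makes it a \emph{translation surface}, flat away from the set $\Sigma$ of zeros of $\omega$. Fixing the orders of the zeros gives a \emph{stratum} $\H$, and $SL_2(\R)$ acts on $\H$ preserving the locus $\H^1$ of surfaces of area one. A \emph{saddle connection} is a straight segment $s$ that meets $\Sigma$ exactly in its endpoints; its length is written $|s|$.

The ends of $\H^1$ consist of surfaces with short saddle connections, and one would like to know how much mass an invariant measure gives them. Dozier \cite{doz} showed that two non-parallel short saddle connections are at least as rare as independence would predict.

\begin{thm}[Strong regularity, \cite{doz}]
\label{thm:two}
Let $\nu$ be an ergodic $SL_2(\R)$-invariant probability measure on $\H^1$. The set of surfaces with non-parallel saddle connections $s_1,s_2$ such that $|s_1|<\epsilon_1$ and $|s_2|<\epsilon_2$ has $\nu$-measure $O(\epsilon_1^2\epsilon_2^2)$, with implicit constant depending on $\nu$.
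\end{thm}

This follows from the main theorem of \cite{doz}, which allows any number of saddle connections and is stated below as Theorem \ref{thm:main}. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Previous work}

Theorem \ref{thm:two} was first obtained for Masur-Veech measure by Masur-Smillie \cite{ms}, and in rank one by Nguyen \cite{ng}. Avila-Matheus-Yoccoz \cite{amy} proved a weaker estimate for every $\nu$, which is the regularity assumed by Eskin-Kontsevich-Zorich \cite{ekz}. Dozier's proof of the general bound builds period charts near the boundary of the multi-scale compactification \cite{bcggm}. It then uses Filip's algebraicity theorem \cite{filip} to see that only finitely many linear pieces occur in each chart.

Our argument borrows several older ideas. Using the nondivergence theorem of Minsky-Weiss \cite{mw} to move a configuration into a compact set, and so prove a finiteness statement, is the plan behind the Cylinder Finiteness Theorem of Mirzakhani-Wright \cite{miw}. Our Proposition \ref{prop:heights} is a relative of that theorem. For closed orbits it amounts to the ``no small virtual triangles'' property studied by Vorobets \cite{vor} and Smillie-Weiss \cite{sw}. The rectangles of Section \ref{sec:cones} are a variant of Veech's zippered rectangles \cite{v82}, and estimating measures inside simplices of weights goes back to Kerckhoff \cite{ker}. Bounding the measure of a set by enlarging its short saddle connections is also the theme of \cite{amy}.

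\subsection{Any number of short saddle connections}

The class $[\omega]\in H^1(X,\Sigma;\C)$ gives local \emph{period coordinates} on $\H$ near a surface $X$. An \emph{affine invariant manifold} $\M$ is a properly immersed suborbifold of $\H$ that is locally defined in these coordinates by real homogeneous linear equations. It carries an \emph{affine measure} $\mu$, which is locally a constant multiple of Lebesgue measure on the subspace so defined. For a subset $S$ of $\M^1=\M\cap\H^1$, put
$$\mu^1(S)=\mu(\{rX : X\in S,\ 0<r\le 1\}).$$
The measure $\mu^1$ is finite, and the self-intersection locus of $\M$ is a null set. See \cite[Definitions 1.1 and 1.2]{em}.

\begin{defn}
Classes in $H_1(X,\Sigma;\Z)$, or paths representing them, are \emph{independent} if they restrict to linearly independent functionals on $T_X\M\subset H^1(X,\Sigma;\C)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{doz}}]
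\label{thm:main}
Let $\M$ be an affine invariant manifold. Let $L_{\epsilon_1,\ldots,\epsilon_k}$ be the set of $X\in\M^1$ having independent saddle connections $s_1,\ldots,s_k$ with $|s_i|\le\epsilon_i$. There is a constant $C$, depending only on $\M$, such that for all $k$ and all $\epsilon_1,\ldots,\epsilon_k>0$,
$$\mu^1(L_{\epsilon_1,\ldots,\epsilon_k})\le C\,\epsilon_1^2\cdots\epsilon_k^2 .$$
\end{thm}

\begin{rmk}
Our proof uses that the equations of $\M$ are real and that $\mu^1$ is finite. It therefore does not give the variant for complex linear subvarieties noted in \cite[Remark 1.4]{doz}, or the application of that variant to $k$-differentials.
\end{rmk}

\subsection{Deduction of Theorem \ref{thm:two} from Theorem \ref{thm:main}}

We argue as in \cite{doz}. By Eskin-Mirzakhani \cite[Theorem 1.4]{em}, $\nu$ is a multiple of $\mu^1$ for some $\M$. Since $T_X\M$ is defined over $\R$, two saddle connections that are not independent satisfy a real linear relation on $T_X\M$. Evaluating the relation on $[\omega]$ shows that they are parallel. So the set in Theorem \ref{thm:two} lies in $L_{\epsilon_1,\epsilon_2}$, up to a null set. \qed

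\subsection{Heuristic for Theorem \ref{thm:main}}

Suppose $\epsilon_k$ is the largest of the $\epsilon_i$, and put $R=\epsilon_k$. We hold the real parts of all periods fixed and vary only the imaginary parts. Horizontal separatrices of length $R$ divide the surface into rectangles, whose heights range over a polyhedral cone. For tori, these are the cones over Farey intervals.

The extreme rays of the cone are very special surfaces. If one of them is given area one, then each of its heights is either zero or at least $c/R$. Now write our surface as a positive combination of extreme rays. If it has $k$ independent short saddle connections, then at least $k$ of the coefficients are $O(\epsilon_k^2)$.

Multiply these coefficients by $T=\epsilon_k^{-2}$. The area stays bounded, and measure is multiplied by at least $T^k$. The first $k-1$ saddle connections become $T$ times taller, which by induction costs only $T^{k-1}$. We have gained the factor $T^{-1}=\epsilon_k^2$.

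\subsection{Outline of the proof of Theorem \ref{thm:main}}

\begin{itemize}
\item Section \ref{sec:background} fixes conventions and states the results we quote.
\item Section \ref{sec:horizontal} bounds cylinder heights from below on surfaces with as many independent horizontal saddle connections as possible.
\item Section \ref{sec:cones} constructs the cones and applies this bound to their extreme rays.
\item Section \ref{sec:volume} carries out the induction. It is phrased for \emph{hooks}, L-shaped paths that survive the deformation.
\item Section \ref{sec:proof} passes from hooks to saddle connections.
\end{itemize}

\section{Sheets and the horocycle flow}
\label{sec:background}

A \emph{prong} is a germ of a horizontal ray leaving a point of $\Sigma$ to the right. The number $n$ of prongs depends only on $\H$. We replace $\H$ by the finite cover in which the prongs are numbered, and we pull back $\M$ and $\mu$. This only changes measures by a constant factor. The cover is a manifold, since a translation automorphism that fixes a prong is trivial.

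Write $[\omega]=x+iy$ with $x,y\in H^1(X,\Sigma;\R)$. The area of $X$ is $\langle x,y\rangle$, where $\langle\cdot,\cdot\rangle$ is the alternating form given by the cup product. Let $d=\dim_\C\M$; note that $d\ge2$.

Because the immersion is proper, every point of $\H$ is the center of a ball in period coordinates in which $\M$ is a finite union of \emph{sheets}. A sheet is the part of the ball lying in $W+iW$, for a $d$-dimensional subspace $W\subset H^1(X,\Sigma;\R)$. On it, $\mu$ is a constant multiple of $dx\,dy$. From now on a point of $\M$ means a surface together with a sheet through it, and $W$ denotes the corresponding subspace. Independence means linear independence as functionals on $W$.

\begin{fact}[Continuation]
\label{fact:continue}
Let $X_t$ be a path in $\H$ that starts at a point of $\M$, and whose periods remain in $W+iW$ under parallel transport. Then $X_t$ is a path in $\M$ with sheet $W$, and the density of $\mu$ with respect to $dx\,dy$ is constant along it.
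\end{fact}

Indeed, the local description shows that the set of $t$ for which $W$ is a sheet at $X_t$ is both open and closed, and that the density is locally constant. In particular $\M$ is preserved by the vertical scalings $(x,y)\mapsto(x,\lambda y)$, $\lambda>0$, and by the \emph{horocycle flow} $u_t(x,y)=(x+ty,y)$.

The one substantial result that we quote is the following.

\begin{thm}[Nondivergence, \cite{mw}]
\label{thm:nondiv}
For each $\rho>0$ there is a compact set $K_\rho\subset\H^1$ with the following property. If $X\in\H^1$ has no horizontal saddle connection shorter than $\rho$, then $u_tX\in K_\rho$ for arbitrarily large $t$.
\end{thm}

This is a qualitative form of \cite[Theorem 6.3]{mw}, which provides constants $C_0,\alpha,\rho_0>0$ such that the following holds for $0<\delta<\rho\le\rho_0$. If no saddle connection stays shorter than $\rho$ throughout an interval of times, then the proportion of that interval during which $u_tX$ has a saddle connection shorter than $\delta$ is at most $C_0(\delta/\rho)^\alpha$. Apply this to long intervals $[0,t_0]$ with $\delta$ small, and recall that the area one surfaces with no saddle connection shorter than $\delta$ form a compact set.

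We also use two classical facts. If $X$ has no vertical saddle connection, then every infinite vertical ray on $X$ is dense \cite{keane}. If $u_tX=X$ for some $t\neq0$, then $X$ is \emph{horizontally periodic}, that is, a finite union of horizontal cylinders and their boundaries \cite[\S2]{v89}.

\section{Surfaces with many horizontal saddle connections}
\label{sec:horizontal}

Horizontal saddle connections vanish on $y$, so at most $d-1$ of them can be independent. This section concerns the surfaces that attain the maximum.

\begin{prop}[Height bound]
\label{prop:heights}
There is a constant $c>0$, depending only on $\M$, with the following property. If $Y\in\M$ has $d-1$ independent horizontal saddle connections of length at most $R$, then $Y$ is horizontally periodic, and each horizontal cylinder has height at least $c\cdot\area(Y)/R$.
\end{prop}

For $\ell\in\R_{>0}^{d-1}$, let $Z(\ell)$ be the set of surfaces in $\M^1$ with independent horizontal saddle connections of lengths $\ell_1,\ldots,\ell_{d-1}$. This set is invariant under the horocycle flow.

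\begin{lemma}[Finitely many arcs]
\label{lemma:arcs}
For any compact $K\subset\H$, the part of $Z(\ell)$ lying over $K$ is covered by finitely many compact horocycle arcs.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many small balls as in Section \ref{sec:background}. The flat metrics in one ball are uniformly bi-Lipschitz, so only finitely many homology classes occur there as saddle connections of length at most $\max\ell_i$. We may therefore fix a ball, a sheet, and independent classes $s_1,\ldots,s_{d-1}$.

Suppose that $x+iy$ and $x'+iy'$ lie in this sheet, have area one, and give each $s_i$ the period $\ell_i$. The common kernel of the $s_i$ in $W$ is a line, and it contains $y$, $y'$ and $x'-x$. Hence $x'=x+ty$ and $y'=\lambda y$ for some real $t,\lambda$. Comparing areas gives $\lambda=1$. So all such points lie on the intersection of the ball with one line $\{(x+ty,y):t\in\R\}$, which is a bounded horocycle arc.
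\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heights}]
After a vertical scaling, $Y$ has area one, so $Y\in Z(\ell)$ for some $\ell$. By Theorem \ref{thm:nondiv} and Lemma \ref{lemma:arcs}, the horocycle orbit of $Y$ visits a single compact horocycle arc at arbitrarily large times. The orbit is therefore closed, and $Y$ is horizontally periodic.

Let $S$ be the set of its $n$ horizontal saddle connections, oriented to the right. Their common kernel in $W$ is $\R y$. Thus
$$\{\xi\in W/\R y : \xi(s)\ge1 \text{ for all } s\in S\}$$
is a polyhedron containing no line. It contains large multiples of $x$, so it is non-empty and has a vertex. This gives $x'\in W$ with $x'(s)\ge1$ for all $s\in S$, and with equality for $d-1$ independent elements of $S$.

Cut each cylinder of $Y$ into a parallelogram along a saddle connection crossing it. For any $\xi\in W$ that is positive on $S$, the same gluing pattern of parallelograms gives a surface with periods $\xi+iy$. Move $\xi$ linearly from $x$ to $x'$, and then scale vertically to restore area one. By Fact \ref{fact:continue}, we arrive at a surface $Y'\in Z(1,\ldots,1)$, and it has no horizontal saddle connection shorter than $1$. Its horocycle orbit meets $K_1$. By Lemma \ref{lemma:arcs}, $Y'$ lies on one of finitely many horocycle orbits, and this list of orbits depends only on $\M$.

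Consider the ratios of the cylinder heights, and the linear relations that the elements of $S$ satisfy on $W$. These are the same for $Y$ and $Y'$, and they are constant along horocycle orbits. So there are only finitely many possibilities for them, and there is a constant $B$, depending only on $\M$, such that:
\begin{enumerate}[(i)]
\item the largest and smallest cylinder heights satisfy $h_{\max}\le Bh_{\min}$;
\item given $d-1$ independent elements of $S$, every $s\in S$ agrees on $W$ with a linear combination of them whose coefficients have absolute values summing to at most $B$.
\end{enumerate}
Evaluating (ii) on $x$ gives $|s|\le BR$ on $Y$ for every $s\in S$. Therefore
$$\area(Y)\le h_{\max}\sum_{s\in S}|s|\le nB^2R\,h_{\min},$$
and we take $c=1/(nB^2)$.
\end{proof}

\section{Cones of rectangles}
\label{sec:cones}

Throughout this section $R>0$ is fixed.

\begin{defn}
A point $X\in\M$ is \emph{$R$-generic} if
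\begin{enumerate}[(i)]
\item it has no horizontal saddle connection of length at most $R$, and
\item $x(\gamma)\notin\{0,R\}$ for every $\gamma\in H_1(X,\Sigma;\Z)$ that is non-zero on $W$.
\end{enumerate}
\end{defn}

In each sheet these conditions fail only on countably many hyperplanes, so almost every point is $R$-generic.

\subsection{Defining the cone}

Let $X$ be $R$-generic. Extend each prong to a closed horizontal segment of length $R$, and let $I$ be the union of these segments. By (i), they are embedded and meet only at their initial points. Hence $I$ deformation retracts to $\Sigma$, and we identify $H_1(X,I)$ with $H_1(X,\Sigma)$.

The \emph{ends} of $I$ are the points of $\Sigma$ and the $n$ terminal points. No vertical segment joins two ends, because its class $\gamma$ would have $y(\gamma)\ne0$ and $x(\gamma)\in\{0,\pm R\}$, contrary to (ii). In particular there are no vertical saddle connections, and infinite vertical rays are dense.

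From each end, draw a segment in every vertical direction until it first returns to $I$. Together with $I$, these segments cut $X$ into rectangles $Q_1,\ldots,Q_N$ whose tops and bottoms lie in $I$. We order the rectangles by the position of their bottom sides along the numbered prongs. Since no vertical segment joins two ends, all $R$-generic points close to $X$ have the same gluing pattern.

Let $\beta_m\in H_1(X,\Sigma;\Z)$ be the class of a segment crossing $Q_m$ upward, so that $Q_m$ has height $y(\beta_m)$. The vertical sides are glued in triples: a side that has an end of $I$ in its interior is glued to two complete sides, one above that end and one below it. Each triple gives a relation
\begin{equation}
\label{eq:switch}
\beta_m=\beta_{m'}+\beta_{m''}.
\end{equation}
Every path with endpoints in $I$ can be pushed into the boundaries of the rectangles, so the $\beta_m$ generate $H_1(X,\Sigma;\Z)$. Define
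$$P=\{v\in W : v(\beta_m)>0 \text{ for all } m\}.$$
This is an open cone containing $y$. Its closure $\overline P$ is a polyhedral cone containing no line.

\begin{lemma}[Cells]
\label{lemma:cells}
For each $v\in P$ there is an $R$-generic point $X(v)\in\M$, depending continuously on $v$, with periods $x+iv$. Its rectangles have the same widths and gluing pattern as those of $X$, and have heights $v(\beta_m)$.
\end{lemma}

\begin{proof}
Give $Q_m$ the height $v(\beta_m)$ and keep its width. By \eqref{eq:switch}, the rectangles can be glued as before. The resulting surface lies in $\H$, depends continuously on $v$, and has periods $x+iv$. Since $P$ is convex, it lies in $\M$ by Fact \ref{fact:continue}. Condition (i) holds because the prongs still extend to the segments of $I$, and condition (ii) involves only $x$ and $W$.
\end{proof}

We call $\{X(v):v\in P\}$ the \emph{cell} of $X$. The construction gives the same cell when started from any of its points, so the cells partition the $R$-generic points. The area $\langle x,v\rangle$ of $X(v)$ is a combination of the $v(\beta_m)$ with positive coefficients, so it is positive on $\overline P\setminus\{0\}$. By a \emph{vertex} we mean a vector $F$ that spans an extreme ray of $\overline P$ and satisfies $\langle x,F\rangle=1$.

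\subsection{Heights at a vertex}

\begin{lemma}[Vertex gap]
\label{lemma:gap}
Let $F$ be a vertex. For every $m$, either $F(\beta_m)=0$ or $F(\beta_m)\ge c/R$, where $c$ is the constant of Proposition \ref{prop:heights}.
\end{lemma}

\begin{proof}
We first show that $X(v)$ converges in $\H$ as $v\to F$. Choose $p$ with $F(\beta_p)>0$. Take a horizontal segment $H$ inside $Q_p$, at half its height, whose endpoints lie on distinct vertical leaves and on no vertical separatrix. Cut $X(v)$ along $H$, and along the vertical segments that run from $\Sigma$ and from the endpoints of $H$ until they first hit $H$. This presents $X(v)$ as a second finite union of rectangles, whose widths and gluing pattern do not depend on $v$.

Every vertical edge of this second pattern ends on $H$. Its length therefore has the form $\sum_m r_mv(\beta_m)$, with constants $r_m\ge0$ and $r_p\ge\frac12$. All these lengths remain positive at $v=F$, so the second pattern does not degenerate. Thus $X(v)$ converges to a surface $Y\in\H^1$ with periods $x+iF$, and $Y\in\M$ by Fact \ref{fact:continue}. On $Y$, the rectangle $Q_m$ has height $F(\beta_m)$, and it is flattened to a horizontal segment if this number is zero. Each segment of $I$ becomes a horizontal path of length $R$ starting in $\Sigma$.

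If $F(\beta_m)=0$, then on $Y$ the class $\beta_m$ is the difference of two rightward horizontal paths of length at most $R$, which start in $\Sigma$ and end at a common regular point. Cancelling their common final part writes $\beta_m$ as a signed sum of horizontal saddle connections of length at most $R$. Since $F$ spans an extreme ray, it vanishes on $d-1$ independent classes $\beta_m$. Hence $Y$ has $d-1$ independent horizontal saddle connections of length at most $R$.

By Proposition \ref{prop:heights}, $Y$ is a union of horizontal cylinders of height at least $c/R$. The image of $I$ lies in their boundaries. So if $F(\beta_m)>0$, a vertical segment crossing $Q_m$ crosses at least one of these cylinders, and $F(\beta_m)\ge c/R$.
\end{proof}

\subsection{Hooks}

\begin{defn}
A \emph{hook} is a path that leaves $\Sigma$ along a prong, turns once, and then runs vertically up or down into $\Sigma$, meeting $\Sigma$ only at its endpoints. Its \emph{width} and \emph{height} are the lengths of its horizontal and vertical parts.
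\end{defn}

\begin{lemma}[Hooks in a cell]
\label{lemma:hooks}
Let $\gamma$ be a hook of width at most $R$ on an $R$-generic point $X$.
\begin{enumerate}[(a)]
\item For every $v\in P$, the class of $\gamma$ is represented on $X(v)$ by a hook of the same width and of height $|v(\gamma)|$.
\item The functional $\gamma$ is either non-negative or non-positive on all of $\overline P$.
\item For every vertex $F$, either $F(\gamma)=0$ or $|F(\gamma)|\ge c/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The horizontal part of $\gamma$ lies in $I$, and its vertical part runs from $I$ to $I$. Changing the heights of the rectangles preserves $I$ and the vertical leaves, which gives (a). Cutting the vertical part wherever it meets $I$ shows that $\gamma=\pm\sum n_m\beta_m$ with integers $n_m\ge0$. This gives (b), and together with Lemma \ref{lemma:gap} it gives (c).
\end{proof}

\section{Volume bound for hooks}
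\label{sec:volume}

Given $0<a_1\le\cdots\le a_k$ and $0<b_1\le\cdots\le b_k$, let $E_k(a;b)$ be the set of $X\in\M$ of area at most $1$ that have independent hooks $\gamma_1,\ldots,\gamma_k$, where $\gamma_i$ has width at most $a_i$ and height at most $b_i$. Let $E_0$ be the set of all points of area at most $1$, so that $\mu(E_0)=\mu^1(\M^1)<\infty$. Put $A=1+d/c$.

\begin{prop}[Volume bound]
\label{prop:volume}
For all $k\ge0$ and all such $a,b$,
$$\mu(E_k(a;b))\le(2A)^{dk}\,\mu(E_0)\prod_{i=1}^k a_ib_i .$$
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $a',b'$ for the sequences $a,b$ with their last terms removed. If $a_kb_k\ge1$, the bound follows from $E_k(a;b)\subset E_{k-1}(a';b')$. So assume $a_kb_k<1$, and set
$$R=a_k,\qquad T=\frac{1}{a_kb_k}>1.$$

\medskip\noindent\emph{The stretching maps.}
At an $R$-generic point, the functionals $\beta_1,\ldots,\beta_N$ identify $W$ with a subspace of $\R^N$, and $\overline P$ with its intersection with $\R_{\ge0}^N$. This subspace is constant on each cell, and it is locally constant on the set of $R$-generic points. For each subspace that occurs, fix a subdivision of $\overline P$ into simplicial cones spanned by extreme rays of $\overline P$, and fix an ordering of the rays of each such cone.

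Let $G$ be the set of $R$-generic points for which $y$ lies in the interior of one of these $d$-dimensional simplicial cones. It has full measure. For $X\in G$, let $F_1,\ldots,F_d$ be the vertices spanning that cone. Then
$$y=\sum_{j=1}^d t_jF_j,\qquad t_j>0,\qquad \area(X)=\sum_{j=1}^d t_j .$$
For $J\subset\{1,\ldots,d\}$, define $\Psi_J(X)=X(y')$, where
$$y'=\frac1A\Big(T\sum_{j\in J}t_jF_j+\sum_{j\notin J}t_jF_j\Big).$$
In every cell, $\Psi_J$ maps each open simplicial cone bijectively to itself, so it is a bijection of $G$. Locally it has the form $(x,y)\mapsto(x,\Lambda y)$ for a fixed linear map $\Lambda$ of $W$ with determinant $T^{|J|}A^{-d}$. By Fact \ref{fact:continue}, $\mu$ has the same density at $X$ and at $\Psi_J(X)$. Hence for every measurable set $U$,
\begin{equation}
\label{eq:jacobian}
\mu(\Psi_J^{-1}U)=A^d\,T^{-|J|}\,\mu(U).
\end{equation}

\medskip\noindent{\bf Claim:}
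For each $X\in G\cap E_k(a;b)$ there is a set $J$ with $|J|\ge k$ such that $\Psi_J(X)\in E_{k-1}(a';Tb')$.

\medskip\noindent\emph{Proof of Claim:}
Let $\gamma_1,\ldots,\gamma_k$ be hooks as in the definition of $E_k(a;b)$. All have width at most $R$, so Lemma \ref{lemma:hooks} applies to them. Take
$$J=\{j : F_j(\gamma_i)\ne0 \text{ for some } i\}.$$
The $F_j$ form a basis of $W$ and the $\gamma_i$ are independent, so the matrix $(F_j(\gamma_i))$ has rank $k$. Thus $|J|\ge k$.

For $j\in J$, choose $i$ with $F_j(\gamma_i)\neq0$. Parts (c) and (b) of Lemma \ref{lemma:hooks} give
$$t_j\cdot\frac cR\le t_j|F_j(\gamma_i)|\le|y(\gamma_i)|\le b_k,$$
so $Tt_j\le1/c$. The area of $\Psi_J(X)$ is therefore at most $(d/c+1)/A=1$.

The vertices $F_j$ with $j\notin J$ vanish on every $\gamma_i$, so $y'(\gamma_i)=(T/A)\,y(\gamma_i)$. By part (a) of the lemma, $\gamma_1,\ldots,\gamma_{k-1}$ give independent hooks on $\Psi_J(X)$ of widths at most $a_i$ and heights at most $Tb_i$. This proves the Claim.

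\medskip
There are at most $2^d$ sets $J$. Combining the Claim with \eqref{eq:jacobian}, and then using the inductive hypothesis, we get
\begin{align*}
\mu(E_k(a;b))&\le(2A)^d\,T^{-k}\,\mu(E_{k-1}(a';Tb'))\\
&\le(2A)^{dk}\,\mu(E_0)\,T^{-k}\,T^{k-1}\prod_{i=1}^{k-1}a_ib_i .
\end{align*}
Since $T^{-1}=a_kb_k$, this is the required bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

It remains to replace saddle connections by hooks.

\begin{lemma}[Saddle connections are sums of hooks]
\label{lemma:split}
Suppose $X$ has no horizontal or vertical saddle connections. Then every saddle connection $s$ with $x(s)>0$ is homologous to a sum of hooks, each of width and height at most $|s|$.
\end{lemma}

\begin{proof}
Only finitely many saddle connections are shorter than $s$, so we may use induction on length. Let $\Delta\subset\C$ be the right triangle with vertices $0$, $x(s)$ and $x(s)+iy(s)$, and map its hypotenuse onto $s$. Extend this map over $\Delta$ as a local translation, sweeping out $\Delta$ by segments parallel to the hypotenuse.

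If no further point of $\Sigma$ is met, the two legs of $\Delta$ give a hook homotopic to $s$, and we are done. Otherwise, stop at the first segment that contains a point $q$ mapping to $\Sigma$. The segments from $0$ to $q$ and from $q$ to $x(s)+iy(s)$ give two saddle connections whose sum is homologous to $s$. Both point to the right and are strictly shorter than $s$, so the inductive hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $k\le d$, since otherwise the set is empty, and that $\epsilon_1\le\cdots\le\epsilon_k$. A surface $X$ in the cone $\{rY:Y\in L_{\epsilon_1,\ldots,\epsilon_k},\ 0<r\le1\}$ has area at most $1$, and it has independent saddle connections with $|s_i|\le\epsilon_i$. Discarding a null set, we may assume that $X$ has no horizontal or vertical saddle connections.

Orient each $s_i$ to the right, and write it as a sum of hooks using Lemma \ref{lemma:split}. Now expand the non-zero element $s_1\wedge\cdots\wedge s_k$ of $\bigwedge^kW^*$. Some term of the expansion is non-zero, so $X$ has independent hooks $\gamma_1,\ldots,\gamma_k$ with $\gamma_i$ of width and height at most $\epsilon_i$. That is, $X\in E_k(\epsilon;\epsilon)$. Proposition \ref{prop:volume} gives
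$$\mu^1(L_{\epsilon_1,\ldots,\epsilon_k})\le\mu(E_k(\epsilon;\epsilon))\le(2A)^{d^2}\mu(E_0)\,\epsilon_1^2\cdots\epsilon_k^2 .\qedhere$$
\end{proof}

\end{document}
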